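# A short proof of Vespa's theorem on the mixed functors of $\mathcal F_{quad}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vespa showed that each mixed functor $\mathrm{Mix}_{\alpha,1}$ is a self-extension of an infinite uniserial functor $\Sigma_{\alpha,1}$, and she identified the composition factors. We prove the full theorem directly from the definitions. A single morphism carries any nonzero element of $\Sigma_{\alpha,1}$ to any prescribed generator of the appropriate term of her filtration. This classifies the subfunctors. The polarization identity then identifies the layers, and their simplicity needs no separate proof.

## 1. Previous work and what is new

The category $\mathcal F_{quad}$ was introduced by Vespa [V1]. The theorem below is the main result of [V2], and it is quoted in [V3]. I know of no proof other than hers. Section and lemma numbers for [V2] refer to the arXiv version.

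Her proof has four stages.

1. It compares a filtration of $\Sigma_{\alpha,1}$ with the polynomial filtration of $V\mapsto\mathbb F_2[V]$ (§§4–5).
2. It constructs functors $L^n_\alpha$ from two exact complexes (§6.1).
3. It proves that the $L^n_\alpha$ are simple, using Witt's extension theorem, the simplicity of exterior powers, and the fullness of a forgetful functor (§6.2).
4. It proves uniseriality by a further argument (§7).

**What is new is the proof.** We classify the subfunctors first, in Lemma 2, and this one argument replaces stages 3 and 4. A polarization identity and a glance at a basis replace stages 1 and 2. All the morphisms we need come from one explicit formula, in Lemma 1. We use none of the theorems mentioned above, and we take only definitions from [V1, V2].

**Sources of ideas.** Isolating one vector by a morphism and then transporting it is Vespa's strategy [V2, Lemma 6.16 and §7]. She credits Bouc with suggesting that her methods should give uniseriality. Lemma 1 is a variant of her lifting results [V1, Proposition 3.5] and [V3, §2.2], which are proved there by induction on a symplectic basis. Its case $t=\mathrm{id}$ occurs in the proof of [V2, Lemma 6.16]. We prove it using the classical embedding of a quadratic space in a hyperbolic one.

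The choice of a lowest monomial in Lemma 2 is modelled on the well-known uniseriality of the augmentation ideal functor of $\mathbb F_2[V]$ (see [K] for that setting). A related fact is that the Reed–Muller codes are the only binary codes invariant under the full affine group (see the introduction of [H]). Neither result is used here.

## 2. Definitions and statement

All vector spaces are over $\mathbb F=\mathbb F_2$. A quadratic form $q$ has the alternating polar form $B(v,v')=q(v+v')+q(v)+q(v')$.

### The category

The objects of $\mathcal T_q$ are the finite-dimensional nondegenerate quadratic spaces. Its morphisms are equivalence classes of cospans $V\to X\leftarrow W$ of isometric embeddings between such spaces. The category $\mathcal F_{quad}$ consists of the functors from $\mathcal T_q$ to vector spaces.

Write $X=W\perp Y$. Then a morphism $T:V\to W$ is represented by a form-preserving linear map
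$$(t,s):V\longrightarrow W\perp Y,\qquad Y\text{ nondegenerate},$$
and every such map represents a morphism. We need only two invariants of $T$. One is its *linear part* $t$. The other is the subspace $D(T)=\ker s$, which is the pullback of the cospan. If $u\in D(T)$, then
$$q(tu)=q(u)\quad\text{and}\quad B(tu,tv)=B(u,v)\ \text{ for all }v\in V. \tag{1}$$
In particular, $t$ is injective on $D(T)$.

There are two standard sources of objects of $\mathcal F_{quad}$.

* Let $\mathcal F$ be the category of functors from finite-dimensional vector spaces to vector spaces. The functor $\iota:\mathcal F\to\mathcal F_{quad}$ is precomposition with $T\mapsto t$.
* Let $\mathcal F_{iso}$ be the category of functors to vector spaces from the category of spans of isometric embeddings of possibly degenerate quadratic spaces. The functor $\kappa:\mathcal F_{iso}\to\mathcal F_{quad}$ is precomposition with $T\mapsto\big(V\supset D(T)\xrightarrow{t}W\big)$.

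### The functors

Fix $\alpha\in\{0,1\}$ and put $U(V)=\{u\in V: u\ne0,\ q(u)=\alpha\}$. The functor $I=\kappa(iso_{(x,\alpha)})$ assigns to $V$ the space with basis $\langle u\rangle$, $u\in U(V)$. A morphism acts by
$$T\langle u\rangle=\begin{cases}\langle tu\rangle& \text{if }u\in D(T),\\ 0&\text{otherwise.}\end{cases}$$
The object $iso_{(x,\alpha)}$ of $\mathcal F_{iso}$ is given by the same formula on all spans.

Let $P(V)=\mathbb F[V]$ be the group algebra, with basis $[v]$ and product $[v][v']=[v+v']$. The mixed functor $\mathrm{Mix}=\mathrm{Mix}_{\alpha,1}\subset\iota(P)\otimes I$ has as its basis the elements
$$[w]\otimes\langle u\rangle,\qquad u\in U(V),\quad B(u,w)=1.$$
It is a subfunctor by (1). It has the natural involution
$$\tau([w]\otimes\langle u\rangle)=[w+u]\otimes\langle u\rangle,$$
and $\Sigma=\Sigma_{\alpha,1}$ is the subfunctor of $\tau$-invariants.

For $d\ge0$, write $K_d$ for Vespa's $k_d\Sigma_{\alpha,1}$. Thus $K_d(V)$ is spanned by the elements
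$$\sum_{z\in Z}\big([w+z]+[w+u+z]\big)\otimes\langle u\rangle,$$
where $u,w$ are as above and $Z\subset u^\perp$ is a subspace of dimension $d$.

Finally, for $n\ge1$, the space $L^n_\alpha(V)\subset\Lambda^nV\otimes I(V)$ is the common kernel of the two linear maps
$$\omega\otimes\langle u\rangle\mapsto (u\wedge\omega)\otimes\langle u\rangle,\qquad
\omega\otimes\langle u\rangle\mapsto \partial_u\omega\otimes\langle u\rangle,$$
where $\partial_u$ is contraction with $B(u,-)$. For $n\geq 2$ this is Definition 6.10 of [V2].

**Theorem (Vespa).** *Let $\alpha\in\{0,1\}$.*

1. *The functor $\mathrm{Mix}$ is infinite, that is, it has no finite composition series.*
2. *There is an exact sequence $0\to\Sigma\to\mathrm{Mix}\to\Sigma\to0$.*
3. *The functor $\Sigma$ is uniserial. Its nonzero subfunctors are exactly*
$$\Sigma=K_0\supsetneq K_1\supsetneq K_2\supsetneq\cdots,$$
*and they form its unique composition series. Moreover:*

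   (a) *The head $\Sigma/K_1$ is isomorphic to $\kappa(iso_{(x,\alpha)})$, and $iso_{(x,\alpha)}$ is simple in $\mathcal F_{iso}$.*

   (b) *For $d>0$, the quotient $K_d/K_{d+1}$ is isomorphic to $L^{d+1}_\alpha$. This is a simple subfunctor of $\iota(\Lambda^{d+1})\otimes\kappa(iso_{(x,\alpha)})$, and it is not isomorphic to any functor in the image of $\iota$ or of $\kappa$.*

Part 2 is immediate. Since $u\neq0$, the involution $\tau$ permutes the basis of $\mathrm{Mix}(V)$ without fixed points. So the kernel and the image of $1+\tau$ are both spanned by the orbit sums. This gives the exact sequence and shows that $\Sigma=K_0$.

## 3. Lifting linear maps

**Lemma 1.** *Let $V,W$ be objects of $\mathcal T_q$. Suppose that a vector $u\in V$ and a linear map $t:V\to W$ satisfy (1). Then there is a morphism $T:V\to W$ with linear part $t$ and $D(T)=\mathbb Fu$.*

*Proof.* By (1), the quadratic form $r(v)=q(v)+q(tv)$ satisfies $r(v+u)=r(v)$. So it descends to $E=V/\mathbb Fu$. Choose a bilinear form $b$ on $E$ with $b(e,e)=r(e)$: if $r=\sum_{i\le j}r_{ij}x_ix_j$ in coordinates, take $b=\sum_{i\le j}r_{ij}x_iy_j$.

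Give $Y=E\oplus E^*$ the nondegenerate form $q(e,\varphi)=\varphi(e)$, and put
$$s(v)=\big(\bar v,\ b(\bar v,-)\big).$$
Then $q(tv)+q(sv)=q(tv)+r(v)=q(v)$, and $\ker s=\mathbb Fu$. ∎

## 4. The subfunctors of $\Sigma$

In $\mathbb F[V]$ put $\delta_v=1+[v]$, so that $\delta_0=0$ and $[v]\delta_v=\delta_v$. We have
$$\delta_{l_1}\cdots\delta_{l_d}=\sum_{a\in\mathbb F^d}[a_1l_1+\dots+a_dl_d].$$
If the $l_i$ are independent, this is the sum of the elements of their span. Otherwise it is zero, because each term occurs an even number of times. Hence $K_d(V)$ is spanned by the *$d$-cubes*
$$c(u,w;l_1,\dots,l_d)=[w]\,\delta_u\,\delta_{l_1}\cdots\delta_{l_d}\otimes\langle u\rangle,$$
where $u\in U(V)$, $B(u,w)=1$, and $l_1,\dots,l_d$ are arbitrary vectors of $u^\perp$.

Directly from the definitions,
$$T\,c(u,w;l_1,\dots,l_d)=\begin{cases}c(tu,tw;tl_1,\dots,tl_d)&\text{if }u\in D(T),\\0&\text{otherwise,}\end{cases}\tag{2}$$
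where the right side is again a cube by (1). Expanding the last factor of a $(d+1)$-cube gives
$$c(u,w;l_1,\dots,l_{d+1})=c(u,w;l_1,\dots,l_d)+c(u,w+l_{d+1};l_1,\dots,l_d).\tag{3}$$
So the $K_d$ form a decreasing chain of subfunctors. Their intersection is zero, since $K_d(V)=0$ for $d>\dim V$.

Let $u\in U(V)$. Since $u^\perp$ is a hyperplane containing $u$, the space $V$ has a basis $u,w,e_1,\dots,e_m$ with $B(u,w)=1$ and all $e_i\in u^\perp$. We call such a basis *adapted to $u$*.

**Lemma 2.** *The subfunctor generated by a nonzero element $\xi\in\Sigma(V)$ is one of the $K_d$.*

*Proof.* For each $u\in U(V)$ fix an adapted basis $u,w,e_1,\dots,e_m$; we suppress its dependence on $u$. For $S\subset\{1,\dots,m\}$ define the $|S|$-cube
$$c_{u,S}=[w]\,\delta_u\prod_{i\in S}\delta_{e_i}\otimes\langle u\rangle .$$
These cubes span $\Sigma(V)=K_0(V)$. Indeed, any $v$ with $B(u,v)=1$ has the form $w+au+\sum_{i\in R}e_i$, and then
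$$[v]\delta_u\otimes\langle u\rangle=[w]\,\delta_u\prod_{i\in R}(1+\delta_{e_i})\otimes\langle u\rangle=\sum_{S\subset R}c_{u,S}.$$

Write $\xi$ as the sum of the $c_{u,S}$ over some nonempty set of pairs. Among these pairs choose $(u,S)$ with $d=|S|$ minimal. Then $\xi\in K_d(V)$. Renumber the basis adapted to this $u$ so that $S=\{1,\dots,d\}$.

Now let $c'=c(u',w';l_1,\dots,l_d)$ be any $d$-cube in any object $W$. Define $t:V\to W$ by
$$u\mapsto u',\qquad w\mapsto w',\qquad e_i\mapsto l_i\ \ (i\le d),\qquad e_i\mapsto0\ \ (i>d).$$
Condition (1) holds, as one checks on the basis. Lemma 1 gives a morphism $T$ with linear part $t$ and $D(T)=\{0,u\}$. By (2), it acts on the terms of $\xi$ as follows.

* A term whose first index is not $u$ goes to $0$.
* A term $c_{u,S'}$ with $S'\ne S$ goes to $0$. Indeed, $|S'|\ge d$ forces $S'$ to contain some $i>d$, and then $\delta_{te_i}=0$.
* The term $c_{u,S}$ goes to $c'$.

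Thus $T\xi=c'$. So the subfunctor generated by $\xi$ lies in $K_d$ and contains every $d$-cube. ∎

A nonzero subfunctor of $\Sigma$ is the sum of the subfunctors generated by its nonzero elements. By Lemma 2 it is a sum of members of the chain $(K_d)$, so it equals the member of least index in that sum. Therefore **every nonzero subfunctor of $\Sigma$ is some $K_d$.**

## 5. The layers

We first read off $L_\alpha^{d+1}$ from its definition, one summand $\Lambda^{d+1}V\otimes\langle u\rangle$ at a time. Expand $\omega\in\Lambda^{d+1}V$ in the monomials of a basis adapted to $u$. The condition $u\wedge\omega=0$ says that every monomial of $\omega$ contains $u$. The condition $\partial_u\omega=0$ says that none contains $w$. Hence
$$L_\alpha^{d+1}(V)=\operatorname{span}\{\,u\wedge l_1\wedge\dots\wedge l_d\otimes\langle u\rangle\ :\ u\in U(V),\ l_i\in u^\perp\}.\tag{4}$$
The summand belonging to each $u$ is nonzero once $\dim V\ge d+2$.

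There are objects $V$ of arbitrarily large dimension with $|U(V)|\ge2$. For example, take an orthogonal sum of hyperbolic planes: each plane contains a nonzero vector with $q=\alpha$. So $L^{d+1}_\alpha\ne0$ for every $d\ge0$.

Embed $\Lambda^nV$ naturally in $V^{\otimes n}$ by
$$v_1\wedge\dots\wedge v_n\mapsto\sum_{\sigma\in\mathfrak S_n}v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(n)}.$$
This map is injective, because distinct basis monomials have nonzero images with disjoint supports. With this identification we have the polarization identity
$$\sum_{a\in\mathbb F^n}(w+a_1v_1+\dots+a_nv_n)^{\otimes n}=v_1\wedge\dots\wedge v_n.\tag{5}$$
To see it, expand each tensor power into words of length $n$ in the symbols $w,v_1,\dots,v_n$. If a word omits $v_i$, its coefficient is independent of $a_i$, so it cancels in the sum. The remaining words are the permutations of $v_1,\dots,v_n$, and each has total coefficient $\sum_a a_1\cdots a_n=1$.

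Now consider the linear maps
$$\theta_d:\mathrm{Mix}(V)\to V^{\otimes(d+1)}\otimes I(V),\qquad [w]\otimes\langle u\rangle\mapsto w^{\otimes(d+1)}\otimes\langle u\rangle .$$
They are natural, because $[w]\mapsto w^{\otimes(d+1)}$ commutes with linear maps. By (5),
$$\theta_d\big(c(u,w;l_1,\dots,l_d)\big)=u\wedge l_1\wedge\dots\wedge l_d\otimes\langle u\rangle.\tag{6}$$
Comparing with (4), we get $\theta_d(K_d)=L^{d+1}_\alpha$. In particular, $L^{d+1}_\alpha$ is a subfunctor of $\iota(\Lambda^{d+1})\otimes I$.

The right side of (6) does not depend on $w$, so $\theta_d(K_{d+1})=0$ by (3). Since $L_\alpha^{d+1}\neq0$, we obtain
$$K_{d+1}\subset\ker(\theta_d|_{K_d})\subsetneq K_d .$$
By Section 4, no subfunctor lies strictly between $K_{d+1}$ and $K_d$. So the kernel is $K_{d+1}$, and
$$K_d/K_{d+1}\cong L^{d+1}_\alpha\quad\text{is simple for every }d\ge0.$$

Thus the chain $(K_d)$ is strictly decreasing, has simple quotients, and contains every nonzero subfunctor of $\Sigma$. This proves part 1 and the first assertion of part 3. It also proves 3(b), apart from the claim about $\iota$ and $\kappa$.

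For 3(a), formula (4) shows that $\langle u\rangle\mapsto u\otimes\langle u\rangle$ is a natural isomorphism $I\cong L^1_\alpha$. To see that $iso_{(x,\alpha)}$ is simple, let $V,W$ be possibly degenerate, and take $u\in U(V)$ and $u'\in U(W)$. The span $V\supset\mathbb Fu\to W$ with $u\mapsto u'$ sends every element in which $\langle u\rangle$ occurs to $\langle u'\rangle$. So each nonzero element generates the whole functor.

## 6. The higher layers come from neither $\iota$ nor $\kappa$

Let $d>0$. Choose $V$ with $\dim V\ge d+2$ and with two distinct vectors $u,u'\in U(V)$. Take a basis $u,w,e_1,\dots,e_m$ adapted to $u$. For $0\le j\le m$, consider the projection that fixes $u,w,e_1,\dots,e_j$ and kills the other $e_i$. It satisfies (1), so Lemma 1 lifts it to a morphism $T_j:V\to V$ with $D(T_j)=\mathbb Fu$.

The morphisms $T_m$ and $\mathrm{id}_V$ have the same linear part. So $T_m$ acts as the identity on any functor isomorphic to one in the image of $\iota$. But $T_m$ kills the nonzero summand of $L_\alpha^{d+1}(V)$ belonging to $u'$.

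The morphisms $T_m$ and $T_0$ determine the same span. So they act in the same way on any functor isomorphic to one in the image of $\kappa$. But $T_m$ fixes the nonzero element $u\wedge e_1\wedge\dots\wedge e_d\otimes\langle u\rangle$, while $T_0$ kills it.

This completes the proof of the theorem. ∎

## 7. Two remarks

**The two infinite families.** The morphisms $T_j$ also recover Vespa's result that the $L^n_\alpha$ are pairwise non-isomorphic. For any $d\ge0$, the morphism $T_d$ is nonzero on $L_\alpha^{d+1}$. It is zero on $L^n_\alpha$ for $n>d+1$, because it maps $u^\perp$ onto a space of dimension $d+1$. It is zero on every $L^n_{1-\alpha}$, because $D(T_d)=\mathbb Fu$.

**$\mathrm{Mix}$ itself is not uniserial.** The opening sentence of §7 in the arXiv version of [V2] calls $\mathrm{Mix}_{\alpha,1}$ uniserial, whereas the theorem asserts this only for $\Sigma_{\alpha,1}$. The theorem's formulation is the correct one. By (6), the subfunctor $\ker\theta_0$ of $\mathrm{Mix}$ does not contain $\Sigma$. It is not contained in $\Sigma$ either, since it contains $[w]\delta_{e_1}\delta_{e_2}\otimes\langle u\rangle$, which is not $\tau$-invariant.
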